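# Foliations of large degree on the complex projective plane with a flat Legendre transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín and Pereira proved that a reduced convex foliation of $\mathbb P^2_{\mathbb C}$ has a flat Legendre transform. We prove the converse in every sufficiently large degree: a foliation with non-degenerate singularities and flat Legendre transform is reduced convex. This was known in degree 3 and is false in degree 4. We also show that, once degenerate singularities are allowed, foliations with flat Legendre transform occur in families of unbounded dimension.

*Keywords:* foliation, web, flatness, Legendre transform, inflection divisor.

## Introduction

A planar $d$-web is locally a superposition of $d$ foliations. Its curvature is the sum of the Blaschke curvatures of its 3-subwebs, and the web is *flat* when this sum vanishes. By a theorem of Mihăileanu, every web of maximal rank is flat.

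Marín and Pereira [MP13] studied flat webs on the projective plane through duality. The tangent lines to the leaves of a foliation $\mathcal F$ of degree $d$ on $\mathbb P^2$ define a $d$-web $\mathrm{Leg}\,\mathcal F$ on $\check{\mathbb P}^2$, its *Legendre transform*. The foliations for which this web is flat form a closed subset $\mathbf{FP}(d)$ of the space of foliations of degree $d$. The problem is to describe its irreducible components.

A foliation is *convex* if its inflection divisor, which has degree $3d$, consists of invariant lines. It is *reduced convex* if these $3d$ lines are distinct. By [MP13, Theorem 2], reduced convex foliations of degree $d\ge3$ belong to $\mathbf{FP}(d)$. An example is the Fermat foliation $(x^d-x)\,dy-(y^d-y)\,dx$.

In his thesis [Bed17] (see also [BM21]), Bedrouni classified $\mathbf{FP}(3)$. One of the main steps shows that the Fermat foliation is its only member with non-degenerate singularities. The proof uses a table of all the homogeneous members of $\mathbf{FP}(3)$, so it is tied to degree 3. In degree 4, Lins Neto's pencil [LN02]
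$$(x^3-1)(x+\lambda y^2)\,dy-(y^3-1)(y+\lambda x^2)\,dx\tag{0}$$
lies in $\mathbf{FP}(4)$ by [MP13, Theorem 8.1], and its general member has non-degenerate singularities without being convex. Later work in arbitrary degree has mainly produced flatness criteria and examples built from homogeneous or convex foliations [BM18, BM24, PF24, Bed26].

We show that the exception (0) has no analogue in large degree.

**Theorem A.** *There is an integer $d_0$ with the following property. Let $\mathcal F$ be a foliation of degree $d\ge d_0$ on $\mathbb P^2$ with non-degenerate singularities. Then $\mathrm{Leg}\,\mathcal F$ is flat if and only if $\mathcal F$ is reduced convex.*

**Corollary B.** *For $d\ge d_0$, an irreducible component of $\mathbf{FP}(d)$ that contains a foliation with non-degenerate singularities consists entirely of convex foliations.*

For non-degenerate singularities and large degree, the classification of flat Legendre transforms is thus the same problem as that of reduced convex foliations [MP13, Problem 9.1]. The constant $d_0$ is effective, but we have not computed it. Below $d_0$ we obtain only the following restriction, which holds in every degree.

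**Theorem C.** *Let $\mathcal F\in\mathbf{FP}(d)$, $d\ge3$, be non-convex with non-degenerate singularities. At a general point of any non-invariant component of the inflection divisor, the tangent line to $\mathcal F$ is also an inflectional tangent at a second point. Moreover, $\mathcal F$ has at most $2d+1$ invariant lines, and the orders of its radial singularities add up to at least $d^2-5d-2$.*

The bound $2d+1$ is attained by (0). For $d=3$ a non-invariant line cannot carry two inflection points, so we recover without any table that flatness implies convexity.

Degenerate singularities allow much more freedom.

**Theorem D.** *For every $n\ge1$, the set $\mathbf{FP}(4n)$ contains an irreducible family of non-convex foliations of dimension $3n+7$.*

The case $n=1$ is covered by a theorem of Bedrouni and Marín on homogeneous Galois foliations with non-cyclic group [BM24]. To our knowledge, no families of unbounded dimension were known.

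**Organization of the paper.** Section 1 contains preliminaries. Section 2 proves a residue formula on the inflection curve and derives an obstruction from it. Section 3 expresses flatness along a curve of lines carrying $k$ inflection points each, and excludes $k=1$. When $k\geq2$, the contributions of the $k$ points to the curvature can cancel. Section 4 uses Halphen's bound and the Hodge index theorem to show that $k\le3$ in large degree, and then excludes $k=2$ and $k=3$. Section 5 proves Theorem D.

## 1. Preliminaries

### 1.1. Singularities and the inflection divisor

Let $\mathcal F$ be a foliation of degree $d\ge3$, given in an affine chart by $X=A\partial_x+B\partial_y$. Its inflection divisor $I$ has equation $\det(X,DX\cdot X)=0$ and degree $3d$. Its invariant components are the invariant lines [Per01]. We write $I^{\rm tr}$ for the non-invariant part.

A singularity $s$ is *non-degenerate* if $DX(s)$ is invertible. If all singularities are non-degenerate, there are $d^2+d+1$ of them, and $d+1$ on each invariant line. We call a non-degenerate singularity *ordinary* if $DX(s)$ has distinct eigenvalues, and *radial* if $DX(s)$ is scalar.

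Let $\tau_s$ be the lowest degree of a homogeneous term of $X$ at $s$ that is not collinear with the radial field $\mathrm R$ centred at $s$. Put $t_s=\tau_s-1$. A non-degenerate singularity is radial exactly when $t_s\ge1$, and $t_s$ is then its *order*.

**Lemma 1.1.** *At a non-degenerate singularity $s$, the divisor $I$ has multiplicity $t_s+2$, and each of its branches is tangent to an eigendirection of $DX(s)$. If $s$ is ordinary, $I$ has a node at $s$.*

*Proof.* If $L=DX(s)$ is not scalar, the quadratic part of the equation of $I$ is $\det L\cdot\det(v,Lv)$. It is non-zero, and its zeros are the eigendirections.

If $s$ is radial, divide $X$ by a unit to get $X=\mathrm R+X_\tau+\cdots$ with $\tau=\tau_s$. Then $DX\cdot X=\mathrm R+(\tau+1)X_\tau+\cdots$, so the equation of $I$ begins with $\tau\det(\mathrm R,X_\tau)\neq0$. ∎

### 1.2. The Legendre transform and its curvature

Let $(p,q)$ be the coordinates of the line $y=px-q$. The abscissas $x_1,\dots,x_d$ of its tangencies with $\mathcal F$ are the roots of
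$$F(x,p,q)=(B-pA)(x,px-q).$$
The web $\mathrm{Leg}\,\mathcal F$ is given by the forms $\omega_i=dq-x_i\,dp$. Its curvature is $K=\sum_{i<j<l}d\eta_{ijl}$, where $\eta_{ijl}$ is defined by
$$d\big((x_j-x_l)\omega_i\big)=\eta_{ijl}\wedge(x_j-x_l)\omega_i$$
and the two cyclically permuted equations.

Let $\xi_{ijl}(w)$ be the polynomial of degree at most 2 in $w$, with 1-forms as coefficients, that takes the values $dx_i,dx_j,dx_l$ at $x_i,x_j,x_l$. Write
$$\Xi(w)=\sum_{i<j<l}\xi_{ijl}(w)=(P_0+P_1w+P_2w^2)\,dp+(Q_0+Q_1w+Q_2w^2)\,dq .$$

**Lemma 1.2.** *We have $K=d\eta$, where $\eta=(Q_0-\tfrac12P_1)\,dp+(\tfrac12Q_1-P_2)\,dq$.*

*Proof.* By linearity it suffices to treat a single triple. Let $\Sigma_1=x_1+x_2+x_3$ and $V_i=\partial_p+x_i\partial_q$. The defining equations read
$$\begin{aligned}\eta_{123}(V_i)&=V_i\log(x_j-x_l)+\partial_qx_i\\&=(P_1+Q_0+P_2\Sigma_1)+x_i(2Q_1-P_2+Q_2\Sigma_1).\end{aligned}$$
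The two brackets are therefore the coefficients of $dp$ and $dq$ in $\eta_{123}$. On the other hand,
$$d\log\prod_{i<j}(x_i-x_j)=(3P_1+2P_2\Sigma_1)\,dp+(3Q_1+2Q_2\Sigma_1)\,dq.$$
Subtracting half of this closed form from $\eta_{123}$ gives $\eta$. ∎

## 2. Geometry of the inflection divisor

*In Sections 2–4, $\mathcal F$ has degree $d\ge3$ and only non-degenerate singularities.*

Let $C$ be a non-empty union of irreducible components of $I^{\rm tr}$, with its reduced structure. Let $\hat C$ be its normalization, whose points we call *branches*. There are three natural maps on $\hat C$:

- the point $m\in C$;
- the tangent line $\ell\in\check{\mathbb P}^2$ to $\mathcal F$ at $m$, which is non-constant on each component because $C$ is not invariant;
- the point $e\in\ell$ where $\ell$ touches the envelope of this family of lines, with abscissa $dq/dp$.

Put $c=\deg C$ and $b=\deg\ell^*\mathcal O(1)$. For $z\in\hat C$, let $n_z$ be the multiplicity of the branch if $m(z)\in\mathrm{Sing}\,\mathcal F$, and let $n_z=0$ otherwise. Write $n_s$ for the multiplicity of $C$ at $s\in\mathrm{Sing}\,\mathcal F$. A branch is *ordinary* or *radial* if $m(z)$ is a singularity of that kind.

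Near a branch $z$ we use charts in which $\ell(z)$ is not vertical and the points under consideration are at finite distance. We identify points of $\ell$ with their abscissas.

### 2.1. A residue formula

Along $C$ we have $DX\cdot X=\lambda X$. Let $\mu$ be the other eigenvalue of $DX$. Both $\lambda$ and $\mu$ are meromorphic and locally bounded on the affine part of $\hat C$, hence holomorphic there. At a branch through a singularity $s$ they do not vanish, and Lemma 1.1 gives $X\sim\lambda\cdot(m-s)$. For such a branch we put $\sigma_z=\mu(z)/\lambda(z)$. Thus $\sigma_z\ne1$ exactly when $z$ is ordinary.

**Lemma 2.1.** *Along $\hat C$ we have $dy-p\,dx=(m-e)\,dp$ and $\mu\cdot(m-e)=A$. In particular, $m-e$ vanishes to order exactly $n_z$ at every $z$.*

*Proof.* The first identity is the differential of $y=px-q$. Since $p=B/A$,
$$dp=A^{-2}\det(X,DX\cdot dm)=\mu A^{-2}\det(X,dm)=\mu A^{-1}(dy-p\,dx).$$
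This gives the second identity. At a regular point of $\mathcal F$ we have $A\neq0$, so $m\neq e$. At a singular point, $\mu\ne0$ and $A$ has order $n_z$. ∎

**Proposition 2.2.** *We have*
$$\sum_{z\ \mathrm{ordinary}}(1-\sigma_z)=cd.\tag{1}$$

*Proof.* Choose a general affine chart. By the Cayley–Hamilton theorem, the image of $\mu\,\mathrm{Id}-DX$ is contained in the line spanned by $X$. Hence
$$(\mu\,\mathrm{Id}-DX)\,dm=\vartheta\, X$$
for the meromorphic 1-form $\vartheta=(\mu\,dx-dA)/A$ on $\hat C$. This form is holomorphic at the affine points where $X\ne0$. At a branch through a singularity its residue is $n_z(\sigma_z-1)$, and $n_z=1$ if $z$ is ordinary.

Write $X=h\mathrm R+(\text{terms of degree}\le d)$, with $h$ homogeneous of degree $d$. Since the line at infinity is general, $C$ crosses it transversally at $c$ points, none of which is a zero of $h$. Near each of them,
$$A\sim xh,\qquad\lambda\sim(d+1)h,\qquad\lambda+\mu\sim(d+2)h.$$
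The residue of $\vartheta$ there is $-1+(d+1)=d$. The residue theorem gives (1). ∎

**Corollary 2.3.** *The divisor $I$ is reduced. The image under $\ell$ of a component of $I^{\rm tr}$ is never a line.*

*Proof.* By (1), every component of $I^{\rm tr}$ contains an ordinary singularity. So does every invariant line: its $d+1$ Camacho–Sad indices have sum 1 [CS82], while the index at a non-ordinary singularity is 1. Since $I$ has a node at ordinary singularities, it is reduced.

At an ordinary branch, Lemma 2.1 gives
$$e-s\sim(1-\sigma_z^{-1})(m-s).\tag{2}$$
Thus $e$ is not constant, and the lines $\ell$ are not concurrent. ∎

### 2.2. Tangency with the inflectional lines

Along $\hat C$, expand
$$F(m+w,p,q)=F_2w^2+F_3w^3+\cdots.$$
Since $I$ is reduced and $C$ is generically transverse to $\mathcal F$, the leaf through a general point of $C$ has a simple inflection there. So $F_2$ does not vanish identically on any component. Put
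$$\varphi_z=\operatorname{ord}_zF_2,\qquad \gamma=\frac{F_3}{F_2}=\sum_j\frac1{m-x_j},$$
where $x_j$ runs over the other $d-2$ roots of $F$, counted with multiplicity.

**Lemma 2.4.** *Let $g_i$ be the genera of the components of $\hat C$. Then*
$$\sum_z n_z=c(d+1)-b,\tag{3}$$
$$\sum_z\varphi_z=c(d-4)+3b,\tag{4}$$
$$cd-2b\ \le\ \sum_i(2g_i-2)\ \le\ c(c-3)-\sum_sn_s(n_s-1).\tag{5}$$
*In particular, $b\le2c$ implies $c\ge d-1$.*

*Proof.* Let $\mathbf X$ be a homogeneous vector field of degree $d$ on $\mathbb C^3$ defining $\mathcal F$. The line $\ell$ is given by $m\wedge\mathbf X(m)$. The coordinates of this bivector have degree $d+1$ and generate the maximal ideal at each singularity. This proves (3).

Let $\mathcal M\subset\mathcal E\subset\mathbb C^3$ be the subbundles of ranks 1 and 2 on $\hat C$ defined by $m$ and $\ell$. Their degrees are $-c$ and $-b$. For $v\in\mathcal E$, the coefficient of $w^2$ in $\mathbf X(m+wv)\bmod\mathcal E$ is $F_2$. Hence $F_2$ is a holomorphic section of
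$$\mathcal M^{-(d-2)}\otimes(\mathcal E/\mathcal M)^{-2}\otimes(\mathbb C^3/\mathcal E).$$
This bundle has degree $(d-2)c+2(b-c)+b$, which proves (4).

The form $dy-p\,dx$ is a holomorphic section of $\Omega^1_{\hat C}\otimes\mathrm{Hom}(\mathcal M,\mathbb C^3/\mathcal E)$, non-zero on each component. By Lemma 2.1 it vanishes to order at least $n_z$ at $z$. So $\sum(2g_i-2)+c+b\ge\sum n_z$, which by (3) is the first inequality of (5). The second is the genus formula. ∎

**Lemma 2.5.** *Let $z$ be a branch through a singularity $s$.*

1. *If $z$ is ordinary, then $(m-e)\gamma\to\varphi_z/(3\sigma_z)$ at $z$.*
2. *If $z$ is radial, then $\varphi_z\ge t_sn_z$. When equality holds we call $z$* regular*, and then*
$$\gamma-\frac{2t_s}{3(m-e)}$$
*is holomorphic at $z$.*
3. *If $z$ is ordinary or regular radial, it is the only branch with $(m,\ell)=(s,\ell(z))$. Moreover $e$, respectively $p$, is a local coordinate at $z$.*

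*Proof.* After a translation and a shear, $s=(0,0)$ and $\ell(z)=\{y=0\}$. Then $F_q(0)=-\mu(z)\ne0$, so $F$ is a unit times $q-\psi(x,p)$. Along the branch,
$$\psi_x=0,\qquad e=\psi_p,\qquad \varphi_z=\operatorname{ord}_z\psi_{xx},\qquad\gamma=\frac{\psi_{xxx}}{3\psi_{xx}}+\text{holomorphic}.$$

Suppose $z$ is ordinary. The line $\ell(z)$ is not invariant, because $z$ is the only branch of $I$ tangent to it at $s$. So $\psi(x,0)$ has finite order $\kappa\ge2$. Also $\psi_{xp}(0)=1-\sigma_z^{-1}\ne0$. The branch is therefore a graph $p=O(x^{\kappa-1})$. It follows that $\varphi_z=\kappa-2$ and $x\gamma\to(\kappa-2)/3$. Since $m-e\sim x/\sigma_z$, we obtain assertion 1. Assertion 3 in this case follows from Lemma 1.1 and (2).

Suppose $z$ is radial, and put $t=t_s$. Up to a unit, $F=-q+O\big((|x|+|q|)^{t+1}\big)$. Hence $x^{t+1}$ divides $\psi$, and we can write $\psi_x=x^tu(x,p)$. The branch lies in $\{u=0\}$, and along it
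$$\psi_{xx}=x^tu_x,\qquad\psi_{xxx}=2t\,x^{t-1}u_x+x^tu_{xx}.$$
As $\operatorname{ord}_zx=n_z$, we get $\varphi_z\ge tn_z$, with equality exactly when $u_x(0)\ne0$. In that case $\gamma-2t/(3x)$ is holomorphic. So is $1/(m-e)-1/x$, since $e=O(x^2)$. This proves assertion 2. Finally, $\{u=0\}$ is then a smooth curve with coordinate $p$, which proves assertion 3. ∎

Every case of the proof of Theorem A will end with the following obstruction. It replaces the use of the Baum–Bott formula in [Bed17].

**Proposition 2.6.** *The limit of $(m-e)\gamma$ cannot be a positive real number at every ordinary branch of $C$.*

*Proof.* Suppose it is, and let $N$ be the number of ordinary branches. By Lemma 2.5, each of them has $\varphi_z\ge1$ and $\sigma_z>0$. Then (1) gives $N>cd$. But (3) gives $b\le c(d+1)-N$, so (4) gives
$$N\le c(d-4)+3c(d+1)-3N.$$
Hence $4N\le c(4d-1)$, a contradiction. ∎

## 3. Flatness of the dual web

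Let $D\subset\check{\mathbb P}^2$ be the image under $\ell$ of a component of $I^{\rm tr}$. Let $\delta$ be its degree and $\hat D$ its normalization. From now on, $C$ is the union of *all* components of $I^{\rm tr}$ with image $D$, and $k$ is the degree of $\hat C\to\hat D$. Thus $b=k\delta$, and the map $e$ factors through $\hat D$.

By Corollary 2.3, a general line $\ell\in D$ contains no singularity. Its tangencies with $\mathcal F$ therefore consist of $k$ double points $m_1,\dots,m_k\in C$ and $d-2k$ simple points. In particular $2k\le d$. Write $\gamma_\alpha$ for the value of $\gamma$ at $m_\alpha$. Assertion 3 of Lemma 2.5 has the following consequence.

$(*)$ *Let $z$ be an ordinary or regular radial branch through $s$. As one approaches the image of $z$ in $\hat D$, exactly one of $m_1,\dots,m_k$ tends to $s$.*

Define
$$R(w)=\sum_{\alpha=1}^k(w-m_\alpha)\big(d-2+\gamma_\alpha(w-m_\alpha)\big).$$
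The vector field $R(w)\partial_w$ on $\ell$ does not depend on the chart. Indeed, its $\alpha$-th summand is the sum, over the other $d-2$ roots $x_j$, of the fields
$$\frac{(w-m_\alpha)(w-x_j)}{m_\alpha-x_j}\,\partial_w.$$
Each of these is characterized by its two zeros and by having derivative 1 at $m_\alpha$.

For $k=1$ the next statement is the barycentre criterion of [MP13, Theorem 1], and [BM24] contains a criterion for all smooth webs. We give a direct proof of the form we need.

**Proposition 3.1.** *If $\mathrm{Leg}\,\mathcal F$ is flat, then $R(e)=0$ on $\hat D$, and $R'(e)$ is a constant $\rho$.*

*Proof.* Near a general point, write $D=\{\varepsilon=0\}$ with $\varepsilon=q-q_0(p)$, so that $e=q_0'$. At each double root we have $F_p+eF_q=0$ and $F_p+m_\alpha F_q=-A\ne0$. Hence $F_q\neq0$, and this root splits into two roots
$$x_\pm=m_\alpha\pm\kappa_\alpha\sqrt\varepsilon+O(\varepsilon),\qquad \kappa_\alpha\neq0.$$

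Consider a triple $(x_+,x_-,x_j)$. The divided difference of the corresponding $\xi$ at $(x_+,x_-)$ is $d\log(x_+-x_-)$. Newton interpolation gives
$$\xi(w)=\frac{(w-m_\alpha)(w-x_j)}{m_\alpha-x_j}\,\frac{d\varepsilon}{2\varepsilon}+O(|\varepsilon|^{-1/2}),$$
where the first factor is evaluated on $D$. Every other triple contributes $O(|\varepsilon|^{-1/2})$. Since $\Xi$ is single-valued, $\Xi-R(w)\,d\varepsilon/(2\varepsilon)$ is holomorphic.

Substituting $d\varepsilon=dq-e\,dp$ in Lemma 1.2, we get
$$\eta=\frac{R(e)}{2\varepsilon}\,dp+\frac{R'(e)}{4}\,\frac{d\varepsilon}{\varepsilon}+\text{holomorphic}.$$
Here $R(e)$ and $R'(e)$ are functions of $p$ alone. The double pole of $d\eta$ vanishes only if $R(e)=0$, and the simple pole only if $R'(e)$ is constant. ∎

Let $C_i$ be the irreducible components of $C$, and let $c_i$, $b_i$, $k_i$ be the corresponding numbers. Put $h_i=c_i/k_i$.

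**Lemma 3.2.** *If $i\ne j$, or if $i=j$ and $k_i\ge2$, then $\delta\le h_i+h_j$. Consequently, if $k\ge2$, then $b\le2c$ and $c\ge d-1$.*

*Proof.* Take a non-diagonal component of the normalization of $\hat C_i\times_{\hat D}\hat C_j$, of degree $N$ over $\hat D$. On it, the two points $m,m'$ generically span $\ell$. So $\mathcal M\otimes\mathcal M'\to\det\mathcal E$ is non-zero, and $N(h_i+h_j-\delta)\ge0$.

Summing the inequality over all ordered pairs of distinct points among $m_1,\dots,m_k$ gives $k(k-1)\delta\le2(k-1)c$. Thus $b\le2c$, and Lemma 2.4 gives $c\ge d-1$. ∎

*Proof of Theorem C.* If $k=1$, the equation $R(e)=0$ reads $(m-e)\gamma=d-2$. This contradicts Proposition 2.6. Hence $k\ge2$ for every $D$, which is the first assertion.

By Lemma 3.2, $\deg I^{\rm tr}\ge d-1$. So there are at most $2d+1$ invariant lines.

Let $b_{\rm tot}$ be the sum of the numbers $b$ over all the curves $D$. By Lemma 3.2, $b_{\rm tot}\le6d$. By (3), and since each invariant line contains $d+1$ singularities, the multiplicities of $I$ at the singularities add up to $3d(d+1)-b_{\rm tot}$. Lemma 1.1 then gives
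$$\sum_st_s=d^2+d-2-b_{\rm tot},\qquad 0\le b_{\rm tot}\le 6d.\tag{6}$$
This proves the last assertion. ∎

## 4. Foliations of large degree

We keep the notation of Section 3 and assume that $d$ is large. All implied constants are absolute.

### 4.1. The number of inflection points on a line

We use Halphen's bound ([GP78], see also [CCD93]). Let $r$ be fixed and $N$ large with respect to $r$. If an integral curve of degree $N$ in $\mathbb P^3$ lies on no surface of degree less than $r$, then its arithmetic genus is at most
$$1+\frac{N^2}{2r}+\frac{N(r-4)}2.$$

**Proposition 4.1.** *If $k\ge2$, then $c\ge k\big(d-O(\sqrt d)\big)$. In particular $k\le3$, and $k=3$ implies $c=3d-O(\sqrt d)$.*

*Proof.* Let $\mathbb F\subset\mathbb P^2\times\check{\mathbb P}^2$ be the incidence threefold, with hyperplane classes $H$ and $\check H$. They satisfy
$$H^3=\check H^3=0,\qquad H^2\check H=H\check H^2=1.$$
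The graph $S\subset\mathbb F$ of $\mathcal F$ is an irreducible surface of class $dH+\check H$.

Consider first a component $C_i$ with $h_i\ge\delta/2$, that is, with $b_i\le2c_i$. Let $T\subset S$ be its image under $(m,\ell)$. By Lemma 2.4,
$$d-1\le c_i\le3d,\qquad 2g_i-2\ge c_i(d-4).\tag{7}$$

*Step 1: $T$ lies on a surface of bounded degree.* Embed $\mathbb F$ in $\mathbb P^7$ by $H+\check H$, and project generically to $\mathbb P^3$. The projection is finite on $\mathbb F$ and birational on $T$. The image of $T$ has degree $N=c_i+b_i\le3c_i$, so $N^2\le27c_id$.

Halphen's bound with $r=28$ would give $g_i\le\frac{27}{56}c_id+O(d)$, contradicting (7). Hence $T$ lies on an irreducible surface $\Sigma\subset\mathbb F$ of class $aH+a'\check H$, with $0\le a,a'\le27$. Since $\Sigma\ne S$,
$$c_i\le H\cdot S\cdot\Sigma=a'd+a+a'.\tag{8}$$
In particular $a'\ge1$.

*Step 2: the class of $T$.* The singular curve of $\Sigma$ has bounded degree, so it does not contain $T$. Let $\tilde\Sigma$ be the minimal resolution of the normalization of $\Sigma$, and write $T$ again for the strict transform. On $\tilde\Sigma$,
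$$H^2=a',\qquad H\cdot\check H=a+a',\qquad\check H^2=a.$$
The canonical class of $\tilde\Sigma$ is $(a-2)H+(a'-2)\check H$ minus an effective divisor lying over $\mathrm{Sing}\,\Sigma$. Adjunction and (7) therefore give
$$T^2\ge c_id-O(d).$$
The Hodge index theorem gives $a'T^2\le c_i^2$. Together with (8), this yields $c_i=a'd+O(1)$.

The classes
$$U=T-\frac{c_i}{a'}H,\qquad U'=\check H-\frac{a+a'}{a'}H$$
are orthogonal to $H$. They satisfy $-U^2=O(d)$ and $-U'^2=O(1)$. The intersection form is negative definite on $H^\perp$, so $U\cdot U'=O(\sqrt d)$. We conclude that
$$c_i=a'd+O(1),\qquad b_i=(a+a')d+O(\sqrt d).\tag{9}$$
Since $b_i\le2c_i$, this forces $a\le a'$.

*Step 3: $k_i\le a$.* The fibre of $\mathbb F\to\check{\mathbb P}^2$ over a general point of $D$ contains $k_i$ points of $T$, and its intersection number with $\Sigma$ is $a$. If $k_i>a$, all these fibres lie in $\Sigma$. Then $\Sigma$ is the preimage of $D$, so $(a,a')=(0,\delta)$. But now (9) contradicts $b_i=k_i\delta\le d\delta/2$.

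*Conclusion.* From $k_i\le a\le a'$ and (9) we get
$$h_i\ge d-O(1),\qquad\delta-h_i=\frac{b_i-c_i}{k_i}\ge d-O(\sqrt d).$$
By Lemma 3.2, at least one component has $h_i\ge\delta/2$. Any component with $h_j<\delta/2$ then satisfies $h_j\ge\delta-h_i$. So $h_j\ge d-O(\sqrt d)$ for every $j$. Since $c=\sum k_jh_j\le3d$, the proposition follows. ∎

### 4.2. The radial branches

**Lemma 4.2.** *Suppose that $\mathrm{Leg}\,\mathcal F$ is flat.*

1. *The curve $C$ has a regular radial branch.*
2. *Let $\Omega$ be the set of regular radial branches through singularities of order 1. If $k=3$, then*
$$\sum_{z\notin\Omega}(n_z+\varphi_z)=O(d^{3/2}).$$

*Proof.* By Theorem C we have $k\ge2$, hence $b\le2c$ and $c\ge d-1$. From (3) and (5),
$$\sum_s n_s\ge c(d-1),\qquad\sum_s n_s^2\le c^2-2c+b\le c^2.$$
There are $d^2+d+1$ singularities, so
$$\sum_s\Big(n_s-\frac cd\Big)^2\le\frac{c^2}{d^2}(3d+1)=O(d).\tag{10}$$

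By (6), $\sum t_s=d^2+O(d)$. Since $I$ is a reduced curve of degree $3d$, Lemma 1.1 gives $\sum(t_s+2)(t_s+1)\le3d(3d-1)$. Hence $\sum t_s^2\le9d^2$. The Cauchy–Schwarz inequality and (10) now give
$$\sum_st_sn_s=cd+O(d^{3/2}).$$
By (4), $\sum\varphi_z=cd+O(d)$. Comparing these two sums by means of Lemma 2.5, we see that only $O(d^{3/2})$ radial branches are not regular.

The number of radial singularities is at least $(\sum t_s)^2/\sum t_s^2\ge d^2/9-O(d)$. By (10), all but $O(d)$ of them lie on $C$. This proves assertion 1.

If $k=3$, then $c=3d-O(\sqrt d)$. By (10), $n_s=3$ for all but $O(d)$ singularities. The integers $t_s+2-n_s$ are non-negative, and by (3) and (6) their sum is $O(d^{3/2})$. So all but $O(d^{3/2})$ singularities have $t_s=1$, $n_s=3$, and only regular branches. Therefore
$$\sum_{z\in\Omega}\varphi_z=\sum_{z\in\Omega}n_z\ge3d^2-O(d^{3/2}).$$
The full sums (3) and (4) are at most $3d^2+O(d)$. This proves assertion 2. ∎

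### 4.3. Proof of Theorem A

Reduced convex foliations have flat Legendre transform by [MP13, Theorem 2]. Conversely, suppose that $\mathrm{Leg}\,\mathcal F$ is flat. Since $I$ is reduced, it suffices to show that $I^{\rm tr}=0$.

If not, choose $D$ and $C$ as above. By Theorem C and Proposition 4.1, $k$ is 2 or 3. In each case we contradict Proposition 2.6. For a polynomial $G=G_0+G_1w+G_2w^2$, write
$$G[u,v]=G_0+\tfrac12G_1(u+v)+G_2uv.$$

**The case $k=2$.** By Proposition 3.1, $R(w)-\rho(w-e)$ is a multiple of $(w-e)^2$. So $R[e,m_2]=\frac\rho2(m_2-e)$. Computing the left side from the definition of $R$ gives
$$(d-2)(e-m_1)+\gamma_1(e-m_1)(m_2-m_1)=\frac\rho2\,(m_2-e).$$

Let $z$ be an ordinary or regular radial branch through $s$. By $(*)$, we can number the points so that $m_1$ and $e$ tend to $s$ and $m_2$ does not. Then $(m-e)\gamma\to-\rho/2$ at $z$.

By Lemma 4.2 there is a regular radial branch, and at that branch the limit is $2t_s/3>0$. The limit is therefore positive at every ordinary branch, contradicting Proposition 2.6.

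**The case $k=3$.** Put
$$\theta_\alpha=\gamma_\alpha-\frac{2}{3(m_\alpha-e)}$$
and
$$\begin{aligned}Z(w)&=R(w)-\frac23\sum_{\alpha=1}^3\frac{(w-m_\alpha)(w-e)}{m_\alpha-e}\\&=\sum_{\alpha=1}^3(w-m_\alpha)\Big(d-\frac83+\theta_\alpha(w-m_\alpha)\Big).\end{aligned}$$
The field $Z(w)\partial_w$ on $\ell=\mathbb P(\mathcal E)$ does not depend on the chart. It therefore defines a meromorphic traceless endomorphism $\mathbf Z$ of the bundle $\mathcal E$ over $\hat D$. We claim that $\mathbf Z=0$.

The function $\theta$ has a pole of order at most $\varphi_z+n_z$ at any branch $z$. By Lemma 2.5 it is holomorphic on $\Omega$. So by Lemma 4.2 the polar divisor of $\mathbf Z$ has degree $O(d^{3/2})$.

Let $\mathcal L\subset\mathcal E$ be the line subbundle defined by $e$, and write $\deg\mathcal L=-\delta^*$ on $\hat D$. By Lemma 2.1, the map $\mathcal M\otimes\mathcal L\to\det\mathcal E$ on $\hat C$ vanishes to order $n_z$ at $z$. Hence $c+3(\delta^*-\delta)=\sum n_z$, and (3) gives
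$$\delta^*-\delta=\frac{cd-b}{3}=d^2-O(d^{3/2}).\tag{11}$$

By Proposition 3.1, $Z(e)=0$ and $Z'(e)=\rho+2$. So $\mathbf Z$ preserves $\mathcal L$ and acts on it by a constant $\nu$. Then $\mathbf Z+\nu\,\mathrm{Id}$ maps $\mathcal E$ into $\mathcal L$. It is thus a meromorphic section, with the same poles as $\mathbf Z$, of
$$\mathcal E^*\otimes\mathcal L\ \simeq\ \mathcal E\otimes(\det\mathcal E)^{-1}\otimes\mathcal L\ \subset\ \mathbb C^3\otimes(\det\mathcal E)^{-1}\otimes\mathcal L.$$
The line bundle $(\det\mathcal E)^{-1}\otimes\mathcal L$ has degree $\delta-\delta^*$. A non-zero section therefore has at least $\delta^*-\delta$ poles, counted with multiplicity. By (11), this is impossible for large $d$. Hence $\mathbf Z+\nu\,\mathrm{Id}=0$, and taking traces gives $\mathbf Z=0$.

The identity $Z[m_2,m_3]=0$ now reads
$$\theta_1=\frac12\Big(d-\frac83\Big)\Big(\frac1{m_1-m_2}+\frac1{m_1-m_3}\Big).$$
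By $(*)$, $\theta$ is bounded near every ordinary branch. So $(m-e)\gamma\to2/3$ at all of them, again contradicting Proposition 2.6. ∎

*Proof of Corollary B.* Having non-degenerate singularities is an open condition. By Theorem A, convex foliations are therefore dense in the component. Convexity is a closed condition, since $I$ depends continuously on $\mathcal F$ and a limit of invariant lines is invariant. ∎

## 5. Foliations with a degenerate singularity

*Proof of Theorem D.* Let $d=4n$. Let $A_1,A_2,A_3$ be general forms of degree $n$ in $x^4+y^4$ and $x^2y^2$, and consider on $\mathbb C^3$ the field
$$\mathbf X=A_1\partial_x+A_2\partial_y+A_3\partial_z.$$
The polynomials $xA_2-yA_1$, $zA_1-xA_3$ and $zA_2-yA_3$ have no common factor. So $\mathbf X$ defines a foliation $\mathcal F$ of degree $d$.

In the chart $y=1$, the tangencies of $\mathcal F$ with the line $z=px-q$ are the roots of
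$$(A_3-pA_1+qA_2)(x,1).$$
This set of roots is invariant under the Klein group generated by $x\mapsto-x$ and $x\mapsto1/x$. The group therefore permutes the fields $\xi_{ijl}(w)\partial_w$ and preserves $\Xi(w)\partial_w$. Invariance under $w\mapsto-w$ forces $\Xi(w)\partial_w$ to be a multiple of $w\partial_w$, and $w\mapsto1/w$ changes the sign of that field. Hence $\Xi=0$, and $\mathrm{Leg}\,\mathcal F$ is flat by Lemma 1.2.

The polynomial above is even in $x$, so $x=0$ is a double root whenever it is a root. The line $x=0$ thus lies in $I$. It is not invariant, because $A_1(0,1)\ne0$. Hence $\mathcal F$ is not convex.

The foliation determines $(A_1,A_2,A_3)$ up to a scalar, which gives $3n+2$ parameters. By conjugation we can also vary the point $O=[0:0:1]$, with 2 parameters, and the Klein group acting on the pencil of lines through $O$, with 3 parameters.

A given $\mathcal F$ arises from only finitely many such choices. Indeed, $O$ is its only singularity of multiplicity $d$, since $2d^2>d^2+d+1$. Moreover, the Klein group lies in the finite group of deck transformations of $(A_1:A_2:A_3)\colon\mathbb P^1\to\mathbb P^2$. The family therefore has dimension $3n+7$. ∎

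**Problem 1.** Does Theorem A hold with $d_0=5$?

**Problem 2.** Is $\dim\mathbf{FP}(d)$ bounded by a linear function of $d$?
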